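\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bT}{\mathbb T}
\newcommand{\bO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sfC}{\mathsf C}
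\newcommand{\D}{\mathsf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\PBI}{\mathrm{PBI}}
\newcommand{\CobI}{\mathrm{CobI}}
\newcommand{\rN}{\mathrm N}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{The instanton $\infty$-TQFT via allowable chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Ye's theorem that instanton Floer theory defines a duality-preserving symmetric monoidal functor from an $\infty$-cobordism category to the $\infty$-category of $2$-periodic chain complexes over $\Z$.

We filter a space of possibly broken cobordisms by the least index of an instanton. The singular chains that are allowable for this filtration compute the homology of the space, and they are closed under composition, disjoint union, and reversal. The instanton count on these chains respects all three operations strictly. The functor then results from a change of enrichment, with no coherent choices of metrics or perturbations.
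\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological quantum field theory (TQFT) assigns modules to closed manifolds and linear maps to cobordisms, compatibly with gluing and disjoint union \cite{Atiyah}. Instanton Floer homology is a theory of this kind in dimension $3+1$. On Floer complexes the gluing law holds only up to homotopy, and Ye \cite{Ye} organized all the resulting homotopies into a functor of $\infty$-categories. Our aim is to give a simpler proof of his theorem.

The setting is that of Kronheimer--Mrowka \cite[\S5]{KM}, without singular loci. The ordinary cobordism category $\CobI$ is as follows.
\begin{itemize}[leftmargin=*]
\item An object $\bY=(Y,P,\phi,J)$ is a closed oriented $3$-manifold with an $SO(3)$-bundle $P$, a subgroup $\phi\subset H^1(Y;\Z/2)$, and a translation-invariant almost complex structure $J$ on $\R\times Y$ compatible with the orientation. It must be \emph{non-integral}: each component of $Y$ contains a closed oriented surface on which $w_2(P)$ evaluates nontrivially and $\phi$ restricts to zero.
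\item A morphism is a cobordism $(W,P,\Phi,J)$ with data of the same kind restricting to the given data at each end, taken up to isomorphism and homotopy of $J$ relative to the boundary.
\item The subgroup of a composite consists of all classes whose restrictions lie in the subgroups of the pieces. By Mayer--Vietoris, it maps onto the subgroup of any composite of consecutive pieces.
\item The tensor product is disjoint union. The dual $\bY^\vee$ is obtained by reflecting $\R\times Y$, and the dual of a cobordism is the same manifold with its ends exchanged.
\end{itemize}
A cobordism satisfies the condition $\pa_+$ if every component meets the outgoing end, the condition $\pa_-$ if every component meets the incoming end, and the condition $\pa$ if both hold. For $b\in\{\pa,\pa_+,\pa_-\}$, instanton homology is a functor
\begin{equation}\label{eq: I}
I:\CobI^b\longrightarrow\{\text{finitely generated $\Z/2$-graded abelian groups}\}
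\end{equation}
on the corresponding subcategory. Let $\BI^b$ be Ye's $\infty$-cobordism category (Definition \ref{defn: PBI}), and let $\D$ be the dg nerve of the $2$-periodic complexes of finitely generated free abelian groups.

\begin{theorem}[{\cite[Theorem 1.1]{Ye}}]\label{thm: main}
For $b\in\{\pa,\pa_+,\pa_-\}$, the homotopy category of $\BI^b$ is equivalent to $\CobI^b$, and there is a symmetric monoidal functor of $\infty$-categories
\[
CI:\BI^b\longrightarrow\D
\]
that induces \eqref{eq: I} on homology. These functors are compatible with the inclusions $\BI^\pa\to\BI^{\pa_\pm}$ and preserve duality, where duality takes $\BI^\pa$ to itself and exchanges $\BI^{\pa_+}$ with $\BI^{\pa_-}$.
\end{theorem}

We now describe the idea. Suppose that $X$ is a space of cobordisms with metrics and perturbations, possibly broken, on which composition and disjoint union are strictly defined. A regular $n$-simplex of $X$ gives a map of degree $n$ between Floer complexes, by counting instantons of index $-n$. One would like these counts to form a symmetric monoidal dg functor on singular chains. However, a shuffle product of regular simplices need not be regular, because an instanton may lie over a wall of the triangulation of $\Delta^i\times\Delta^j$.

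We therefore keep only one consequence of regularity. Let $X_{\le n}\subset X$ be the set of data admitting no instanton of index less than $-n$. Call an $n$-chain \emph{allowable} if it lies in $X_{\le n}$ and its boundary lies in $X_{\le n-1}$. The proof rests on three facts.
\begin{enumerate}[leftmargin=*]
\item Products of allowable chains are allowable, because the index is additive.
\item Allowable chains compute $H_*(X)$, because generic chains are allowable.
\item An allowable chain has a well-defined count, because $X_{\le n}$ is open and so all small generic perturbations give the same answer.
\end{enumerate}
This yields a zigzag
\begin{equation}\label{eq: intro zigzag}
C_*X\xleftarrow{\ \simeq\ }\{\text{allowable chains}\}\longrightarrow\Hom(CI(\bY),CI(\bY'))
\end{equation}
that commutes strictly with composition, disjoint union, and duality. The theorem follows from \eqref{eq: intro zigzag} by adjunction.

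\begin{remark}
The proof in \cite{Ye}, which is the only earlier one we know, builds the functor one bisimplex at a time. It constructs a cube of metrics and perturbations for each weak chain in $[l]\times[k]$, and further comparison families that match disjoint union with an explicit tensor product on the dg nerve \cite[\S\S3.6, 5.3, 5.4]{Ye}. Duality is treated by rectification in model categories with strict duality \cite[\S3.5]{Ye}. None of these constructions is needed here. We take only definitions from \cite{Ye}. The analysis is the standard analysis used there, and it is listed in \S\ref{subsec: gauge}. We use transversality only for unbroken families, and gluing only with a single length parameter. Both functors are built from family counts, but we do not compare their higher coherences.
\end{remark}

\begin{remark}
Several ideas come from earlier work. Counts over families of metrics on cobordisms are those of Kronheimer--Mrowka \cite[\S3.9]{KM}. Ruberman \cite{Ruberman} and Konno \cite{Konno} obtain invariants of families of closed manifolds from solutions of negative index. The closest method is that of Abouzaid--Groman--Varolgunes \cite{AGV} in Hamiltonian Floer theory, who obtain strict functoriality by using all Floer data at once, organized as symmetric cubical sets. Our allowable chains are Deligne's d\'ecalage \cite{Deligne} of the index filtration, and their name is borrowed from intersection homology \cite{GM}. The weighted necks in \S\ref{subsec: with} imitate the Boardman--Vogt construction \cite{BV}. As in \cite{Ye}, identity morphisms are restored at the end.
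\end{remark}

\subsection*{Organization of the remaining sections}
The formal tools are collected in \S\ref{sec: prelim}. In \S\ref{sec: cob}, we replace $\BI^b$ by a strict model $X$. In \S\ref{sec: functor}, we construct \eqref{eq: intro zigzag} and prove Theorem \ref{thm: main}. The main new step is Theorem \ref{thm: count}.

\section{Preliminaries on \texorpdfstring{$\infty$}{infinity}-categories}\label{sec: prelim}

In this section, we explain how strict enriched data give symmetric monoidal functors that preserve duality. We write $\cS$ for the $\infty$-category of spaces and model $\infty$-categories by complete Segal spaces. Completion is left adjoint to the inclusion of complete Segal spaces into Segal spaces. It preserves finite products, mapping spaces, and homotopy categories, and it inverts the maps that are fully faithful and essentially surjective \cite{Rezk}.

\subsection{Symmetric monoidal structure and duality}
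Let $\Gamma$ be the category of the pointed sets $\br m=\{0,\dots,m\}$, and let $\Lambda$ be the poset $\pa_+\leftarrow\pa\to\pa_-$. The group $C_2$ acts trivially on $\Gamma$, on $\Lambda$ by the exchange of signs $b\mapsto b^\vee$, and on the simplex category $\Delta$ by reversing orders. Set
\[
\bT=(\Gamma\times\Lambda\times\Delta^{\opp})\rtimes C_2 .
\]
Let $\bT_\inj\subset\bT$ be the subcategory in which only injective maps of $\Delta$ are used.

\begin{definition}
A \emph{diagram} is a functor $Z:\bT\to\cS$, with values written $Z^b\br m_k$. It is \emph{Segal}, or \emph{complete}, if each $Z^b\br m$ is a Segal space, or a complete Segal space. It satisfies the \emph{$\Gamma$-condition} if the projections give equivalences $Z^b\br m\simeq(Z^b\br1)^m$ for all $m\ge0$.
\end{definition}

A duality on a symmetric monoidal $\infty$-category is the structure of a homotopy fixed point for the action $\mathcal C\mapsto\mathcal C^\opp$ of $C_2$ \cite{HLS}. Functors out of a semidirect product with $C_2$ are homotopy fixed points in the functor category. Hence a complete diagram with the $\Gamma$-condition is the same as a span $Z^{\pa_+}\leftarrow Z^\pa\to Z^{\pa_-}$ of symmetric monoidal $\infty$-categories, with a duality exchanging the outer terms. All the functors and compatibilities in Theorem \ref{thm: main} thus amount to one map of diagrams $\BI\to\D$, where $\D^b$ is independent of $b$.

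\begin{lemma}\label{lem: units}
Let $Z$ and $Z'$ be Segal diagrams, and suppose that every $Z^b\br m_0$ is equivalent to a set. Then a map $Z|_{\bT_\inj}\to Z'|_{\bT_\inj}$ that preserves the identity morphisms of all the homotopy categories extends to a map of diagrams.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Haugseng}, forgetting degeneracies identifies Segal spaces with the subcategory of semisimplicial Segal spaces formed by the quasi-unital objects and quasi-unital maps. In particular, on mapping spaces it is the inclusion of the components of quasi-unital maps. When the source has a discrete space of objects, these are the maps that send each identity to a morphism homotopic to an identity. A mapping space of diagrams is a limit of mapping spaces of Segal spaces, namely an end over $\Gamma\times\Lambda$ followed by homotopy fixed points. The given map lies in the quasi-unital components in every term of this limit, so it lifts.
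\end{proof}

\subsection{Change of enrichment}
To make disjoint union strictly associative and commutative, we let objects be finite sets.

\begin{definition}\label{defn: system}
A \emph{set of atoms} is a set $U$ with an involution $u\mapsto u^\vee$ and an invariant, symmetric, irreflexive relation called \emph{disjointness}. An \emph{object} is a finite set $o$ of pairwise disjoint atoms. Let $O\br m$ be the set of $m$-tuples of objects in which atoms from different entries are disjoint. Taking unions makes $O$ a functor on $\Gamma$.

Let $\cV$ be an ordinary symmetric monoidal category. A \emph{system} $H$ in $\cV$ consists of objects $H^b(o,o')\in\cV$, functorial in $b\in\Lambda$, with three operations natural in $b$:
\begin{align*}
\text{composition}&&H^b(o',o'')\ot H^b(o,o')&\longrightarrow H^b(o,o''),\\
\text{union}&&\textstyle\bigotimes_\al H^b(o_\al,o'_\al)&\longrightarrow \textstyle H^b(\bigcup_\al o_\al,\bigcup_\al o'_\al),\\
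\text{reversal}&&H^b(o,o')&\longrightarrow H^{b^\vee}(o'^\vee,o^\vee).
\end{align*}
Here $(o_\al),(o'_\al)\in O\br m$ and $m\ge0$. Composition is associative. Union is associative and symmetric, is the identity for $m=1$, and commutes with composition. Reversal is an involution that commutes with union and reverses composition. These axioms are equalities, in which factors are reordered by the symmetry of $\cV$. A system is \emph{unital} if composition has identities, natural in $b$ and preserved by union and reversal.
\end{definition}

\begin{construction}[Nerve]
An \emph{array} is an element $(o_{j,\al})$ of $O\br m^{k+1}$. Arrays form a diagram of sets $O^{\bullet+1}$, in which $C_2$ reverses the order of the indices $j$ and dualizes each entry. Let $\bO\to\bT$ be its category of elements, and let $\bO_\inj$ be the part over $\bT_\inj$. For a system $H$, the rule
\[
(o_{j,\al})\longmapsto\bigl(H^b(o_{j-1,\al},o_{j,\al})\bigr)_{1\le j\le k,\ 1\le\al\le m}
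\]
is a functor from $\bO_\inj$ to the category $\cV^\ot$ of finite lists in $\cV$ \cite[Construction 2.0.0.1]{HA}. Indeed, inner faces compose, outer faces omit entries, pointed maps omit entries and take unions, and $C_2$ acts by reversal. The relations in $\bT_\inj$ follow from the axioms.

A lax symmetric monoidal functor $F:\cV\to\cS$ is equivalently a functor $\cV^\ot\to\cS$ whose value on a list is the product of its values on the entries \cite[Proposition 2.4.1.7]{HA}. Compose with this functor and take the left Kan extension along the discrete opfibration $\bO_\inj\to\bT_\inj$. The result is a functor $\rN_FH:\bT_\inj\to\cS$ with
\begin{equation}\label{eq: nerve}
(\rN_FH)^b\br m_k=\coprod_{(o_{j,\al})}\ \prod_{j,\al}F\bigl(H^b(o_{j-1,\al},o_{j,\al})\bigr).
\end{equation}
It is natural in $H$, in $F$, and under enlarging $U$ or its disjointness relation. If $H$ is unital, the same construction over $\bT$ gives a Segal diagram.
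\end{construction}

We use two cases. For systems of simplicial sets, $F$ takes the homotopy type and we write $\rN H$. For systems of $\Z$-graded complexes of free abelian groups, $F$ is the following functor $\Omega$. The shuffle product makes the unnormalized chain functor $C_*$ lax symmetric monoidal, so it carries systems to systems. By the Eilenberg--Zilber theorem, it induces a symmetric monoidal functor from $\cS$ to the derived $\infty$-category of $\Z$. Its right adjoint $\Omega$ satisfies $\pi_n\Omega K=H_nK$ for $n\ge0$. As the right adjoint of a symmetric monoidal functor, $\Omega$ is lax symmetric monoidal and the unit is a monoidal transformation \cite[Corollary 7.3.2.7]{HA}. For every system $H$ of simplicial sets, the unit therefore gives a map
\begin{equation}\label{eq: unit}
\rN H\longrightarrow\rN_{\Omega C_*}H=\rN_\Omega(C_*H).
\end{equation}

\subsection{Periodic chain complexes}
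Let $\sfC$ be the dg category of $2$-periodic complexes of finitely generated free abelian groups, so that $\D$ is its dg nerve. We regard its mapping complexes $\Hom(K,K')$ as $\Z$-graded. Let $\sfC_0$ be the ordinary category of chain maps, with the Koszul tensor product and the graded dual.

Applying the Dold--Kan functor to the connective covers of the mapping complexes gives a simplicial category $\mathrm{DK}\,\sfC$ that models $\D$ \cite[Construction 1.3.1.13 and Proposition 1.3.1.17]{HA}. Since $\sfC$ contains the cylinder on each of its objects, the functor $\sfC_0\to\D$ is the localization at the chain homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. Localization commutes with finite products and with opposites. Hence there is an essentially unique way to extend $\sfC_0\to\D$ to a map of complete diagrams with the $\Gamma$-condition. This gives the symmetric monoidal structure and the duality on $\D$. They agree with those of \cite[\S3.6]{Ye}, since the formulas there restrict on $\sfC_0$ to the ordinary tensor product and dual.

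\begin{lemma}\label{lem: target}
Suppose that each atom $u$ is given a complex $K_u\in\sfC$ and a perfect pairing of complexes $K_{u^\vee}\ot K_u\to\Z$, and that the pairings for $u$ and $u^\vee$ differ by the Koszul symmetry. Put
\[
K_o=\bigotimes_{u\in o}K_u,\qquad\cH^b(o,o')=\Hom(K_o,K_{o'}).
\]
Then composition, tensor product, and transpose make $\cH$ a unital system. There is a map of diagrams $\rN_\Omega\cH\to\D$ which at $\br1$ sends $o$ to $K_o$ and is the canonical equivalence on mapping spaces.
\end{lemma}

\begin{proof}
The axioms are the usual Koszul identities. For the second assertion, we may enlarge $U$ so that any two distinct atoms are disjoint and every isomorphism class of complexes occurs infinitely often. The cycles of degree zero form a unital system of sets $Z_0\cH$. Its nerve at $\br m$ is the nerve of a category equivalent to $\sfC_0^m$, with union acting by tensor product and reversal by duality. So the completion of $\rN Z_0\cH$ is the diagram $\sfC_0$.

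The map of systems $C_*Z_0\cH\to\cH$ and \eqref{eq: unit} give a map of diagrams $\rN Z_0\cH\to\rN_\Omega\cH$. The completion of the target satisfies the $\Gamma$-condition: the comparison maps are fully faithful by \eqref{eq: nerve} and essentially surjective by the choice of $U$. By the uniqueness above, it remains to identify the underlying functor at $\br1$ with $\sfC_0\to\D$.

Composition in $\mathrm{DK}\,\cH$ is defined by the Alexander--Whitney map, which is left inverse to the shuffle map on normalized chains. Hence the counit $C_*\mathrm{DK}\,\cH\to\cH$ preserves composition and identities. As in \eqref{eq: unit}, it gives a map of Segal spaces $\rN\,\mathrm{DK}\,\cH\to\rN_\Omega\cH$ under $\rN Z_0\cH$. This map is the identity on objects and on the homotopy groups $H_n\cH$ of the mapping spaces, so it is an equivalence.
\end{proof}

\section{\texorpdfstring{$\infty$}{Infinity}-cobordism category for instantons}\label{sec: cob}

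In this section, we recall the diagram $\BI$ and describe it by two systems. The first consists of Riemannian cobordisms, and the second adds necks and perturbations.

\subsection{Basic setup}
Let $\Delta^l_\aff\cong\R^l$ be the affine span of the compact simplex $\Delta^l$. We identify a sheaf of sets $\cF$ on smooth manifolds with the simplicial set $[l]\mapsto\cF(\Delta^l_\aff)$, and we call its sections \emph{families}. A \emph{concordance} is a family over $S\times\R$ that is independent of the last coordinate near $(-\infty,0]$ and near $[1,\infty)$. All homotopies below are reparametrized to have this form. We use two criteria of Madsen--Weiss for a map $\cE\to\cF$ \cite[\S2.4 and \S A.2]{MW}; see also \cite[\S2.2]{GMTW}.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} Suppose that, for every family in $\cF(S)$ and every lift of it near a closed set $S_0\subset S$, the lift extends over $S$ after changing the family by a concordance that is constant near $S_0$. Then the map is a weak equivalence.
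\item\label{S2} Suppose that every concordance lifts, with any prescribed lift of its initial family. Then the fibers of the map are its homotopy fibers.
\end{enumerate}
Both criteria pass to increasing unions of sheaves, because homotopy groups are sets of relative concordance classes and commute with such unions.

\begin{definition}[{\cite[\S5.2]{Ye}, following \cite{CS}}]\label{defn: PBI}
A point of $\PBI^b\br m_k$ consists of the following data, for some finite-dimensional $V\subset\R^\infty$.
\begin{itemize}[leftmargin=*]
\item Intervals $I_j=[l_j,r_j]$ of positive length for $0\le j\le k$, with both sequences of endpoints nondecreasing. We write $c_j$ for the midpoint of $I_j$.
\item Disjoint $4$-manifolds $M_1,\dots,M_m\subset V\times(l_0,r_k)$ whose projections to $(l_0,r_k)$ are proper, and are submersions over each $I_j$.
\item On each $M_\al$, an almost complex structure $J$, an $SO(3)$-bundle $P$ given by a map to the Grassmannian of oriented $3$-planes in $V$, and a subgroup $\Phi\subset H^1(M_\al;\Z/2)$.
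\end{itemize}
We require $(M_\al,J,P)$ to be a product over the middle third of each $I_j$. The \emph{slices} $\bY_{j,\al}$ at $c_j$ must be non-integral, and the \emph{pieces} over $[c_{j-1},c_j]$ must satisfy $b$. For $k\ge1$, the subgroup $\Phi$ must be the largest one with its given restrictions to the pieces.

For fixed $V$, smooth families with proper projection and locally constant $\Phi$ form a sheaf, and we take the union over $V$. Simplicial operators delete or repeat intervals, restrict the data, and make $\Phi$ maximal again. The category $\Gamma$ omits manifolds and takes unions, and $C_2$ reflects the interval coordinate by $t\mapsto1-t$. This defines a diagram $\PBI$, and $\BI$ is its completion.
\end{definition}

\begin{remark}
We use the smooth model of the tangential data, as in \cite[\S5.1]{Ye}. Two further conventions of \cite{Ye} do not affect the diagram. First, Ye also uses Kihara's simplices, which give naturally equivalent spaces by \cite[Theorem 1.1]{Kihara}. Second, his reflection also reverses the parameter simplices, which twists ours by an involution of the realization functor on presheaves on Euclidean spaces. That functor preserves homotopy colimits and takes representables to contractible spaces, so its space of automorphisms is contractible.
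\end{remark}

Let $\cY\br m$ be the space of $m$-tuples of disjoint objects of $\CobI$, with manifolds and bundles embedded in $\R^\infty$ as above. Taking slices is a strict map of diagrams $\PBI\to\cY^{\bullet+1}$.

\subsection{Constructions without auxiliary data}
An embedded object inherits from $\R^\infty$ a metric on $Y$ and a connection on $P$.

\begin{definition}
A \emph{Riemannian cobordism} between embedded objects $\bY$ and $\bY'$ is a cobordism $(W,P,\Phi,J)$ with a metric, a reference connection on $P$, and germs of boundary collars on which all data are identified with the product data. Let $R^b(\bY,\bY')(S)$ be the set of isomorphism classes of smooth families over $S$ of Riemannian cobordisms satisfying $b$.
\end{definition}

Every component of $W$ has boundary. So an isometry fixing the collars is the identity, and so is a parallel bundle automorphism that is trivial on the collars. Thus Riemannian cobordisms have no nontrivial automorphisms; this is the only purpose of the reference connection. It follows that $R^b(\bY,\bY')$ is a sheaf. On isomorphism classes, gluing, disjoint union, and reversal satisfy the axioms of Definition \ref{defn: system} strictly.

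The next proposition is a version of the usual comparison between embedded and abstract cobordisms \cite{GMTW,CS}.

\begin{proposition}\label{prop: fiber}
Let $E_y$ be the fiber of $\PBI^b\br m_k\to\cY\br m^{k+1}$ over $y=(\bY_{j,\al})$, and let $E_y^\sep\subset E_y$ be the part where the intervals are pairwise disjoint. Then $E_y$ is the homotopy fiber over $y$. Moreover, the inclusion and the map taking the pieces with their induced metrics and connections are weak equivalences
\[
E_y\longleftarrow E_y^\sep\longrightarrow\prod_{j=1}^k\prod_{\al=1}^mR^b(\bY_{j-1,\al},\bY_{j,\al}).
\]
\end{proposition}

\begin{proof}
\textbf{Separating the intervals.}
Choose a smooth positive function $\epsilon$ of the intervals, so small that $I_j'=[c_j+2j\epsilon,\,c_j+(2j+1)\epsilon]$ lies in the middle third of $I_j$. The $I_j'$ are pairwise disjoint. Move $I_j$ linearly to $I_j'$, restricting the manifolds accordingly. The moving interval stays inside $I_j$, and its middle third stays inside that of $I_j$. So this homotopy fixes the slices and keeps disjoint intervals disjoint. Hence the inclusion of the separated part is a homotopy equivalence over $\cY\br m^{k+1}$.

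\textbf{Moving the slices.}
We verify \ref{S2} for the separated part, with $V$ fixed. Since the intervals are disjoint, we may treat each $j$ separately. By isotopy extension with parameters, a concordance moves the $j$-th slices along a time-dependent, fiberwise compactly supported vector field $\xi$ on $V$. Let $\chi$ be a function of the interval coordinate that is supported in the interior of $I_j$ and equals $1$ on its middle third. The flow of $\chi\xi$ preserves levels and lifts the motion of the slices. It remains to lift a homotopy of $J$ and $P$ on a fixed slice $Y$. Complex structures and oriented $3$-planes form homogeneous spaces, so this homotopy is generated by time-dependent sections of $\operatorname{End}(\R\oplus TY)$ and $\mathfrak{so}(V)$. Extend these sections as constants over the middle third, cut them off inside $I_j$, and integrate. The subgroups are carried along. This proves the first assertion.

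\textbf{Embedding the pieces.}
We verify \ref{S1} for the right-hand map. Take a family of pieces $W_j=\bigsqcup_\al W_{j,\al}$ over $S$ that comes from an embedded family near $S_0$. Choose $\rho:S\to[0,1]$ equal to $1$ near $S_0$ and supported where the embedded family is defined. Extend the midpoints from $\operatorname{supp}\rho$ to smooth functions $c_0<\dots<c_k$ on $S$. Choose a smooth function $\epsilon>0$ that is less than the collar widths, less than each $(c_j-c_{j-1})/3$, and over $\operatorname{supp}\rho$ less than each $(r_j-l_j)/6$.

The closed $\epsilon$-collars of $W_j$ have standard product embeddings. By a partition of unity, these extend to a smooth map $W_j\to V\times[c_{j-1},c_j]$ that is the given embedding over $\operatorname{supp}\rho$ and sends the complement of the collars to levels in $(c_{j-1}+\epsilon,c_j-\epsilon)$. Let $g$ be a Whitney embedding of the total space of $W_j$, and let $h$ be a smooth function vanishing exactly on the collars. Appending the coordinates $(1-\rho)(h,hg)$ makes our map a fiberwise embedding. The same procedure, followed by orthonormalization, embeds $P$ in a trivial bundle. Where $\rho<1$, take $I_j=[c_j-\epsilon,c_j+\epsilon]$ and add product cylinders at the two outer ends. Inside $\{\rho=1\}$, enlarge these intervals linearly so that they are the given ones near $S_0$.

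The resulting embedded family differs from the original family only in its metrics and reference connections, and these agree on the collars and near $S_0$. Linear interpolation gives the required concordance.
\end{proof}

\begin{corollary}\label{cor: homotopy category}
The diagram $\PBI$ is Segal, and $\BI$ satisfies the $\Gamma$-condition. The homotopy category of $\BI^b$ is equivalent to $\CobI^b$, compatibly with disjoint union, duality, and the inclusions.
\end{corollary}

\begin{proof}
For $k=0$, Proposition \ref{prop: fiber} gives $\PBI^b\br m_0\simeq\cY\br m$. For general $k$, it then shows that the Segal map is an equivalence on homotopy fibers over $\cY\br m^{k+1}$. For $k=1$, it shows that $\PBI^b\br m\to(\PBI^b\br1)^m$ is fully faithful. This map is essentially surjective, because submanifolds can be translated apart.

The morphisms of the homotopy category at $\br1$ are $\pi_0R^b(\bY,\bY')$. They compose by gluing, and by the first step of the proof above the identities are the product cobordisms. Metrics and connections form convex sets, and a family of triples $(W,P,\Phi)$ over an interval is trivial relative to the collars. Hence $\pi_0R^b(\bY,\bY')$ is the set of morphisms in $\CobI^b$. Finally, every object of $\CobI$ can be embedded.
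\end{proof}

\subsection{Constructions with auxiliary data}\label{subsec: with}
For each embedded object $\bY$, fix a Banach space of $\phi$-invariant holonomy perturbations as in \cite[\S\S3.4, 5.2]{KM}, using the same space for $\bY^\vee$. A perturbation $\pi$ is \emph{admissible} if its critical points are irreducible, nondegenerate, and freely permuted by $\phi$, and its trajectories are regular. Such perturbations exist \cite[\S\S3.4, 3.5, 5.2]{KM}.

From now on, an atom is a pair $u=(\bY_u,\pi_u)$ consisting of a nonempty embedded object and an admissible perturbation. We write $\cP(u)$ for its Banach space and put $u^\vee=(\bY_u^\vee,-\pi_u)$. Two atoms are disjoint if their manifolds are. An object $o$ determines $\bY_o=\bigcup_{u\in o}\bY_u$, and $R^b(o,o')=R^b(\bY_o,\bY_{o'})$ is a system of simplicial sets. Let $E$ be the strict pullback of
\[
\PBI\longrightarrow\cY^{\bullet+1}\longleftarrow O^{\bullet+1}.
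\]

\begin{corollary}\label{cor: E}
The diagram $E$ is Segal, $E^b\br m_0\simeq O\br m$, and the completion of $E$ is $\BI$. Moreover, $E|_{\bT_\inj}\simeq\rN R$.
\end{corollary}

\begin{proof}
Each value of $E$ is the disjoint union of the fibers $E_y$ over all arrays. The two maps in Proposition \ref{prop: fiber} commute strictly with faces, unions, omissions, and reflection. They therefore give $E|_{\bT_\inj}\simeq\rN R$, which implies the first two assertions. The map $E\to\PBI$ is fully faithful because the $E_y$ are homotopy fibers. It is essentially surjective because admissible perturbations exist.
\end{proof}

\begin{definition}\label{defn: X}
A \emph{neck} in a Riemannian cobordism $W$ consists of
\begin{itemize}[leftmargin=*]
\item an atom $u$ and the germ of an embedding $(-\epsilon,\epsilon)\times Y_u\to\operatorname{int}W$, covered by a bundle map, that identifies all data with the product data and under which $\Phi$ restricts onto $\phi_u$;
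\item \emph{secondary perturbations} in $\cP(u)$ and $\cP(u^\vee)$, one for each side;
\item a \emph{weight} $w\in(0,1]$.
\end{itemize}
A point of $X^b(o,o')$ is a point of $R^b(o,o')$ together with finitely many disjoint necks and a secondary perturbation for the ends, lying in
\[
\cP=\bigoplus_{u\in o}\cP(u^\vee)\oplus\bigoplus_{u\in o'}\cP(u).
\]
A family is a family in $R^b(o,o')$ with such data on each fiber, subject to two conditions. The element of $\cP$ varies smoothly. Locally on the base, the necks arise from finitely many disjoint smooth families of necks, with smooth weights in $[0,1]$, by erasing each neck wherever its weight is $0$. A point is \emph{unbroken} if all its weights are less than $1$.

To compose two points along $o'$, glue the cobordisms, keep the existing necks, and add a neck of weight $1$ for each atom of $o'$. The new necks carry the secondary perturbations of the glued ends. Union is disjoint union. Reversal exchanges the ends and reflects each neck, replacing $u$ by $u^\vee$. These operations make $X$ a system of simplicial sets.
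\end{definition}

\begin{lemma}\label{lem: X=R}
The forgetful map of systems $X\to R$ is a weak equivalence for all $b$, $o$, and $o'$.
\end{lemma}

\begin{proof}
Taking no necks and the zero element of $\cP$ defines a section. Multiplying all weights and the element of $\cP$ by $t\in[0,1]$ deforms $X^b(o,o')$ onto the image of this section.
\end{proof}

For $\theta=(\lambda,p)\in[0,1]\times\cP$, we also write $\theta$ for the self-map of $X^b(o,o')$ that multiplies all weights by $\lambda$ and adds $p$ to the element of $\cP$. We call $\theta$ \emph{small} if it is close to $(1,0)$, which acts as the identity. If $\lambda<1$, then every point in the image of $\theta$ is unbroken. These are the only perturbations we will need for transversality.

\section{Construction of the TQFT functor}\label{sec: functor}

In this section, we count instantons on allowable chains in $X$ and deduce the main theorem. We usually omit $b$, $o$, and $o'$ from the notation.

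\subsection{Gauge theory construction}\label{subsec: gauge}
Fix a smooth nondecreasing function $T:[0,1)\to[0,\infty)$ that vanishes on $[0,\frac12]$ and tends to $\infty$ at $1$. A point $x\in X$ determines a manifold with cylindrical ends as follows. Insert a cylinder of length $T(w)$ at each neck of weight $w<1$. Cut along each neck of weight $1$. Then attach a half-infinite cylinder to every boundary component.

On each half-cylinder, with outward coordinate $t\ge0$, we use the perturbed ASD equation of \cite[\S3.7]{KM},
\[
F_A^++\eta(t)\widehat V_\pi(A)+\psi(t)\widehat V_{\pi'}(A)=0 .
\]
Here $\pi$ is the perturbation of the atom at that end, and $\pi'$ is the secondary perturbation. The fixed function $\eta$ vanishes near $0$ and equals $1$ for $t\ge1$, and $\psi$ is a fixed bump function supported in $(0,1)$. On an inserted cylinder of length $T>2$, the perturbation terms measured from its two ends agree in the middle. We use these terms, multiplied by a fixed function of $T$ that vanishes for $T\le3$ and equals $1$ for $T\ge4$. Everywhere else the equation is $F_A^+=0$. Necks of small weight have no effect, so an unbroken family gives a smooth family of equations.

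A \emph{solution} for $x$ is a solution of this equation that converges to a critical point on each end. We impose \emph{no matching condition} at the necks that were cut. The index $\ind A$ is that of the linearized operator $D_A$. All solutions are irreducible, since every component has an end. For unbroken $x$, we take solutions modulo determinant-$1$ gauge transformations and the action of $\Phi$, and we take critical points modulo $\phi$.

Let $G$ be a compact oriented convex polytope. A family over $G$ means a family over a neighborhood of $G$ in its affine span. It is \emph{regular} if it is unbroken on $G$ and the parametrized moduli spaces over each open face of $G$, including the interior, are cut out transversely. We use the following standard facts from \cite[\S\S3.7--3.9, 5.2]{KM}; see also \cite[Chapters 4 and 5]{Donaldson}.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
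\item\label{G1} \emph{Compactness.} Let $x_i=\theta_if(s_i)$ and $x=\theta f(s)$, where $f$ is a family and $(\theta_i,s_i)\to(\theta,s)$. Let $A_i$ be solutions for $x_i$ with indices bounded above. Then a subsequence converges to a solution $A$ for $x$, together with broken trajectories and bubbles. Each nonconstant trajectory and each bubble carries positive index. Hence $\ind A\le\ind A_i$ for large $i$ in the subsequence, and the convergence is strong if equality holds and $x$ is unbroken.
\item\label{G2} \emph{Transversality.} If $f$ is an unbroken family over $G$, then $(1,p)f$ is regular for a residual set of $p\in\cP$.
\item\label{G3} \emph{Breaking.} For a regular family over $\Delta^n$, the solutions of index $1-n$ form a $1$-manifold whose boundary consists of those over the facets. It is compactified by adding one boundary point for each solution of index $-n$ together with an unparametrized trajectory of index $1$ attached at one end.
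\item\label{G4} \emph{Gluing.} Let $f$ and $f'$ be composable regular families over $\Delta^n$ and $\Delta^{n'}$. Let $f'\circ_wf$ be their composite over $\Delta^{n'}\times\Delta^n$, with the new necks given weight $w$. For $w<1$ close to $1$, its solutions of index $-n-n'$ are cut out transversely. Gluing identifies them with the pairs of solutions of indices $-n'$ and $-n$ whose limits match.
\item\label{G5} \emph{Identities.} The chain map of a product cobordism from $o$ to itself, with regular data, is chain homotopic to the identity.
\end{enumerate}
Fact \ref{G2} is the Sard--Smale argument of \cite[Propositions 3.8 and 3.10]{KM}. A constant $p$ suffices because variations of $p$ already span the cokernel of $D_A$ at each parameter value. This uses that every component has an outer end, and that unique continuation holds across a finite neck just as it does along an end. In \ref{G4}, the quotient by the subgroups is treated in \cite[Proposition 5.4]{KM}. The different determinant-$1$ gluings of one pair differ by classes that vanish on both pieces, and these classes lie in the subgroup of the composite.

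\begin{definition}
For $n\in\Z$, let $X_{\le n}$ be the set of points of $X$ all of whose solutions have index at least $-n$. An unbroken family $f$ over an $n$-dimensional polytope $G$ is \emph{transverse} if
\[
f(G)\subset X_{\le n},\qquad f(\pa G)\subset X_{\le n-1},
\]
and its parametrized solutions of index $-n$ are cut out transversely. We call these solutions \emph{isolated}.
\end{definition}

A regular family is transverse, since regular moduli spaces of negative dimension are empty. A transverse family has finitely many isolated solutions, by \ref{G1}.

\begin{lemma}\label{lem: filtration}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Composition and union map $X_{\le n}\times X_{\le n'}$ into $X_{\le n+n'}$, and reversal preserves $X_{\le n}$.
\item For a family $f$ over $S$, the set $\{(\theta,s)\mid\theta f(s)\in X_{\le n}\}$ is open in $[0,1]\times\cP\times S$.
\end{enumerate}
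\end{lemma}

\begin{proof}
For both a composite and a union, a solution is simply a pair of solutions, and the indices add. Reversal does not change the equation. This proves (1). The complement of the set in (2) is closed by \ref{G1}.
\end{proof}

We arrange the signs so that they do not distinguish incoming from outgoing ends.

\begin{construction}[Signs]\label{cons: signs}
For a real vector space or Fredholm operator, let $\ell(-)$ be its orientation module. This is free of rank one over $\Z$, and it is graded by the dimension or index modulo $2$. Direct sum and linear gluing correspond to the Koszul tensor product. The structure $J$ gives a canonical gauge-equivariant deformation of the ASD operator to a complex-linear operator \cite[\S5.1]{KM}, and the orientation module of a complex-linear operator is canonically $\Z$.

For a critical point $z$ of an atom $u$, let $L_z$ be a Fredholm operator on $\R\times Y_u$ that equals the ASD operator of $z$ near $-\infty$ and follows this deformation to become complex-linear near $+\infty$. The Floer complex of $u$ is
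\[
K_u=\bigoplus_z\ell(L_z).
\]
A trajectory $B$ of index $1$ from $z$ to $z'$ gives an isomorphism $\ell(L_z)\cong\ell(D_B)\ot\ell(L_{z'})$. We write it as
\begin{equation}\label{eq: differential}
\xi\longmapsto-e\ot\pa_B\xi,
\end{equation}
where $e$ is the direction of translating $B$ towards $+\infty$. The differential is $\pa=\sum_B\pa_B$. By the Koszul rule, the Floer complex of $\bY_o$ is then $K_o=\bigotimes_{u\in o}K_u$.

Write $z^\vee$ for $z$ regarded as a critical point of $u^\vee$. Glue $L_z$ and $L_{z^\vee}$ along their complex-linear ends. Undoing the deformation gives the translation-invariant ASD operator, which is invertible. This defines an isomorphism $\ell(L_z)\ot\ell(L_{z^\vee})\cong\Z$, and hence a perfect pairing $\br{\,,}$ between $K_u$ and $K_{u^\vee}$. It is graded symmetric, since its definition is symmetric in $u$ and $u^\vee$.

Finally, let $f$ be a transverse family over $G$, and regard all ends as outgoing. An isolated solution $A$ with total limit $z$ gives isomorphisms
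\begin{equation}\label{eq: sign}
\ell(D_A)\ot\ell(TG)\cong\Z\cong\ell(D_A)\ot\ell(L_z).
\end{equation}
The first comes from transversality. The second comes from gluing $L_z$ to $D_A$ and deforming to a complex-linear operator. After cancelling $\ell(D_A)$, the orientation of $G$ gives a generator of $\ell(L_z)$. The sum of these generators is the \emph{count}
\[
\#f\in K_{o'}\ot K_{o^\vee}\cong\Hom(K_o,K_{o'}),
\]
an element of degree $\dim G$. When $G$ is a point, this is the usual cobordism map.
\end{construction}

Using the dual orientation modules, as in \cite[\S6.1]{Ye}, gives the same cobordism maps and changes $\pa$ at most by a sign depending on the degree. The functor \eqref{eq: I} is unaffected.

\begin{lemma}\label{lem: counts}
The pairings are chain maps. Moreover, the following hold.
\begin{enumerate}[leftmargin=*]
\item If $f$ is a regular simplex, then $d(\#f)=\#(\pa f)$.
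\item If $f$ and $f'$ are transverse over $G$ and $G'$, then their union over $G\times G'$ and the reversal $f^\vee$ are transverse. Their counts are $\#f\ot\#f'$ and the transpose of $\#f$.
\item In \ref{G4}, the family $f'\circ_wf$ is transverse for $w<1$ close to $1$, with count $\#f'\circ\#f$.
\item If $f$ is transverse and $\theta$ is small, then $\theta f$ is transverse and $\#(\theta f)=\#f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a trajectory of index $1$ from $z$ to $z'$, and take $\xi\in\ell(L_z)$ and $\zeta\in\ell(L_{z'^\vee})$. Gluing along the complex-linear ends sends $\xi\ot\zeta$ into $\ell(D_B)$. Applying \eqref{eq: differential} to $\xi$ shows that its image is $-\br{\pa_B\xi,\zeta}e$. Reflection reverses $e$, so applying \eqref{eq: differential} to $\zeta$ shows that the image is also $(-1)^{|\xi|}\br{\xi,\pa_B\zeta}e$. Hence the pairing is a chain map.

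For (1), let $M$ be the part of the $1$-manifold in \ref{G3} with limit $z'$. As in \eqref{eq: sign}, we have $\ell(TG)\cong\ell(TM)\ot\ell(L_{z'})$ along $M$. Let $\nu$ denote the outward direction of $M$. At a point over a facet, the orientation of $G$ maps to $\nu$ tensored with the contribution of that point to $\#(\pa f)$. At a broken end we have $\nu=e$, so by \eqref{eq: differential} it maps to $-\nu$ tensored with the contribution to $d(\#f)$. The sum of the coefficients of $\nu$ over the boundary of a compact $1$-manifold is zero.

For (2), the isolated solutions of the union are the pairs of isolated solutions, and \eqref{eq: sign} is multiplicative. Reversal only exchanges the two factors of $K_{o'}\ot K_{o^\vee}$, which is transposition.

For (3), the two index bounds hold at $w=1$ by Lemma \ref{lem: filtration}(1), and so for $w$ near $1$ by Lemma \ref{lem: filtration}(2). Fact \ref{G4} describes the isolated solutions. To compare signs, take the capped operators of a pair with matching limit $z$ and glue them along the complex-linear ends of $L_z$ and $L_{z^\vee}$. This respects complex orientations. The result deforms to the capped operator of the glued solution, by the deformation that defines the pairing. So the count is the contraction of $\#f'\ot\#f$, which is $\#f'\circ\#f$.

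For (4), the index bounds persist by Lemma \ref{lem: filtration}(2). Take $\theta_i\to(1,0)$ and solutions of index $-\dim G$ in the families $\theta_if$. Their limit cannot have smaller index, so by \ref{G1} a subsequence converges strongly to an isolated solution of $f$. The implicit function theorem now gives a sign-preserving bijection between the isolated solutions of $f$ and of $\theta f$.
\end{proof}

In particular, Lemma \ref{lem: target} applies to the Floer complexes $K_u$. We write $\cH$ for the resulting system.

\subsection{Allowable chains}
Let $C_l(X_{\le n})\subset C_l(X)$ be spanned by the $l$-simplices that map the compact simplex $\Delta^l\subset\Delta^l_\aff$ into $X_{\le n}$.

\begin{definition}
The groups of \emph{allowable} and \emph{negligible} $n$-chains are
\begin{align*}
\cA_n&=\{c\in C_n(X_{\le n})\mid\pa c\in C_{n-1}(X_{\le n-1})\},\\
\cN_n&=C_n(X_{\le n-1})+\pa C_{n+1}(X_{\le n}).
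\end{align*}
A chain is \emph{regular} if all its simplices are regular.
\end{definition}

Both the negligible chains and the regular chains form subcomplexes of $\cA$. By Lemma \ref{lem: counts}(1), the count extends linearly to a chain map $\#$ on regular chains. By Lemma \ref{lem: filtration}(1), the shuffle products given by composition and union map $C_i(X_{\le n})\ot C_j(X_{\le n'})$ into $C_{i+j}(X_{\le n+n'})$. The Leibniz rule then shows that a product of allowable chains is allowable, and that it is negligible if either factor is. Reversal preserves $\cA$ and $\cN$. The empty cobordism has one solution, of index $0$, so it lies in $\cA_0$. Thus $\cA$ is a subsystem of $C_*X$.

\begin{theorem}\label{thm: count}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The inclusion $\cA\to C_*X$ is a quasi-isomorphism.
\item There is a unique chain map $\fm:\cA\to\cH$ that equals $\#$ on regular chains and vanishes on negligible chains.
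\item The map $\fm$ is a map of systems.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations. First, any finitely many simplices become regular after applying a single $\theta$, which may be taken arbitrarily small. Indeed, choose $\lambda<1$ and then choose $p$ by \ref{G2}. Second, let $Q$ be the prism operator of the straight path from $(1,0)$ to $\theta$, so that
\begin{equation}\label{eq: prism}
\theta c-c=\pa Qc+Q\pa c .
\end{equation}
If a chain $c$ lies in $X_{\le n}$, then so do $\theta c$ and $Qc$ for all small $\theta$, by Lemma \ref{lem: filtration}(2) and compactness. In particular,
\begin{equation}\label{eq: small}
\theta c-c\in\cN_n\quad\text{for $c\in\cA_n$ and small $\theta$.}
\end{equation}

\textbf{Homology.}
Every cycle $c$ of $X$ is homologous to a regular cycle $\theta c$, which is allowable. Conversely, suppose that $c\in\cA_n$ and $c=\pa a$ with $a\in C_{n+1}(X)$. Choose a small $\theta$ that makes $\theta a$ regular. By \eqref{eq: prism}, we have $c=\pa(\theta a-Qc)$. Here $\theta a$ is allowable, and so is $Qc\in C_{n+1}(X_{\le n})$. This proves (1).

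\textbf{The count.}
By \eqref{eq: small}, every allowable chain is the sum of a regular chain and a negligible chain. So (2) follows once we show that $\#c=0$ whenever $c$ is both regular and negligible. Write
\[
c=a+\pa a',\qquad a\in C_n(X_{\le n-1}),\quad a'\in C_{n+1}(X_{\le n}).
\]
Choose a small $\theta$ that makes the simplices of $a$ and $a'$ regular. The chain $\theta a$ lies in $X_{\le n-1}$, so it has no solutions of index $-n$. Similarly, $\theta a'$ has no solutions of index $-n-1$. Lemma \ref{lem: counts}(4) and (1) now give
\[
\#c=\#(\theta c)=\#(\theta a)+d\,\#(\theta a')=0 .
\]

\textbf{The operations.}
Negligible chains form an ideal preserved by reversal, so it suffices to check (3) on regular simplices. Compatibility with the inclusions in $\Lambda$ and with the empty union is clear. Compatibility with reversal is Lemma \ref{lem: counts}(2).

Let $G=\Delta^i\times\Delta^j$ and $n=i+j$. Let $[G]$ be the fundamental chain of the shuffle triangulation. We claim that
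\begin{equation}\label{eq: subdivide}
\fm(f_*[G])=\#f
\end{equation}
for every family $f$ over $\Delta^i_\aff\times\Delta^j_\aff$ that is transverse on $G$. Choose a small $\theta$ that makes $f$ regular on every simplex of the triangulation. The isolated solutions of $\theta f$ then lie over the interiors of the top simplices, so $\#(\theta f_*[G])=\#(\theta f)$. The left side equals $\fm(f_*[G])$ by \eqref{eq: small}, and the right side equals $\#f$ by Lemma \ref{lem: counts}(4). This proves the claim.

Now let $\sigma$ and $\tau$ be regular simplices of dimensions $i$ and $j$. Their union in $C_*X$ is $(\sigma\sqcup\tau)_*[G]$. By \eqref{eq: subdivide} and Lemma \ref{lem: counts}(2), the map $\fm$ sends it to $\#\sigma\ot\#\tau$. Their composite in $C_*X$ is $(\sigma\circ_1\tau)_*[G]$. Lower the new weights from $1$ to a nearby $w$. By Lemma \ref{lem: filtration}, this homotopy keeps $G$ in $X_{\le n}$ and $\pa G$ in $X_{\le n-1}$, so it changes the chain by a negligible one. By \eqref{eq: subdivide} and Lemma \ref{lem: counts}(3),
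\[
\fm\bigl((\sigma\circ_1\tau)_*[G]\bigr)=\fm\bigl((\sigma\circ_w\tau)_*[G]\bigr)=\#\sigma\circ\#\tau.\qedhere
\]
\end{proof}

\subsection{Construction of the functor}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The assertion about homotopy categories is Corollary \ref{cor: homotopy category}. Consider the following maps of functors $\bT_\inj\to\cS$:
\begin{equation}\label{eq: final}
E|_{\bT_\inj}\simeq\rN R\xleftarrow{\ \simeq\ }\rN X\longrightarrow\rN_\Omega(C_*X)\xleftarrow{\ \simeq\ }\rN_\Omega\cA\xrightarrow{\ \fm\ }\rN_\Omega\cH|_{\bT_\inj}.
\end{equation}
From left to right, they come from Corollary \ref{cor: E}, Lemma \ref{lem: X=R}, the unit \eqref{eq: unit}, and parts (1) and (3) of Theorem \ref{thm: count}. The two backward arrows are equivalences by \eqref{eq: nerve}. Inverting them gives a map $E|_{\bT_\inj}\to\rN_\Omega\cH|_{\bT_\inj}$ that is the identity on objects.

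We compute this map on homotopy categories. By \ref{G2}, every morphism is represented by a regular point $x\in X$ without necks. This point is an allowable $0$-cycle. So \eqref{eq: final} sends the morphism to the chain homotopy class of $\#x$, which is the usual instanton cobordism map. By \ref{G5}, identities are preserved at $\br1$. They are then preserved at every $\br m$, where the mapping spaces are products of those at $\br1$.

Lemma \ref{lem: units} therefore extends \eqref{eq: final} to a map of diagrams $E\to\rN_\Omega\cH$. Compose it with the map $\rN_\Omega\cH\to\D$ of Lemma \ref{lem: target}. Since $\D$ is complete, the composite factors through the completion of $E$, which is $\BI$ by Corollary \ref{cor: E}. We obtain a map of diagrams
\[
CI:\BI\longrightarrow\D .
\]
Naturality in $\Gamma$ makes the three functors symmetric monoidal. Naturality in $\Lambda$ makes them compatible with the inclusions, and naturality in $C_2$ makes them preserve duality. They send each object to its Floer complex and each cobordism to its cobordism map, so they induce \eqref{eq: I} on homology.
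\end{proof}

\begin{remark}
On mapping spaces, $CI$ is adjoint to the map $C_*X\simeq\cA\to\cH$ in the derived category. It therefore sends the homology class of any regular cycle of cobordisms to the class of its instanton count. So $CI$ records the family counts in all degrees, and not only the cobordism maps.
\end{remark}

\end{document}
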